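\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\HH{{\mathcal H}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\sys}{Sys}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\mass}{Mass}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Cyl}{Cyl}

\begin{document}

\title[Strict subadditivity of systolic invariants]{Strict subadditivity of systolic area and systolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudyak and Sabourau asked when the systolic area of a free product of two groups is the sum of their systolic areas. We show that this never happens for non-free groups: $\sigma(G_1*G_2)<\sigma(G_1)+\sigma(G_2)$. Likewise, the systolic volume of a connected sum of two closed oriented manifolds of dimension at least~$3$ is the sum of their systolic volumes if and only if one of them is inessential. Both results come from inserting a Euclidean cube of fixed size into the members of a minimizing sequence.
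\end{abstract}

\maketitle
\tableofcontents

\section{Systoles of free products and connected sums}

We prove that the systolic area is strictly subadditive on free products of non-free groups, and that the systolic volume is strictly subadditive on connected sums of essential manifolds. The precise statements require two definitions. Groups are finitely presented, complexes are finite, connected and simplicial, and metrics are piecewise smooth Riemannian.

\begin{definition}
For a complex $X$ with a metric and a homomorphism $\phi\colon\pi_1(X)\to G$, let $\sys(X,\phi)$ be the infimal length of a loop whose class has nontrivial image under $\phi$. We write $\sys(X)$ if $\phi$ is the identity. The \emph{systolic area} of $G$ is
\[
\sigma(G)=\inf\frac{\area(X)}{\sys(X)^2},
\]
taken over all $2$--complexes $X$ with $\pi_1(X)\cong G$ and all metrics on them.
\end{definition}

A wedge of two complexes gives $\sigma(G_1*G_2)\le\sigma(G_1)+\sigma(G_2)$. Rudyak and Sabourau \cite[\S6]{RS08} asked for which groups equality holds. For non-free groups the answer is: for none.

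\begin{theorem}\label{thm:groups}
Any two non-free groups satisfy
\[
\sigma(G_1*G_2)<\sigma(G_1)+\sigma(G_2).
\]
More precisely, for every $T>0$ there is $c(T)>0$ such that the two sides differ by at least $c(T)$ whenever $\sigma(G_1),\sigma(G_2)\le T$.
\end{theorem}

When one factor is free, the problem becomes the separate question of whether $\sigma(G*\Z)=\sigma(G)$, cf.~\cite{BBB,BM}. We do not settle that question.

\begin{definition}
Let $a\in H_n(G;\Z)$. A \emph{geometric cycle} representing $a$ is a closed connected oriented $n$--dimensional pseudomanifold $X$ with a metric and a homomorphism $\phi\colon\pi_1(X)\to G$, such that the associated map $X\to K(G,1)$ sends $[X]$ to $a$. The \emph{systolic volume} of $a$ is
\[
\sigma(G,a)=\inf\frac{\vol(X)}{\sys(X,\phi)^n},
\]
taken over all such cycles. For a closed oriented $n$--manifold $M$, we denote by $\sigma(M)$ the infimum of $\vol/\sys^n$ over the metrics on $M$. The manifold is \emph{essential} if $[M]$ has nonzero image in $H_n(\pi_1(M);\Z)$.
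\end{definition}

Classes $a_i\in H_n(G_i;\Z)$ determine a class $a_1\oplus a_2\in H_n(G_1*G_2;\Z)$, the sum of their images.

\begin{theorem}\label{thm:classes}
For every $n\ge3$ and $T>0$ there is $c(n,T)>0$ such that
\[
\sigma(G_1*G_2,a_1\oplus a_2)\le\sigma(G_1,a_1)+\sigma(G_2,a_2)-c(n,T)
\]
for all nonzero classes $a_i\in H_n(G_i;\Z)$ with $\sigma(G_i,a_i)\le T$.
\end{theorem}

This determines the cases of equality in two classical inequalities.

\begin{corollary}\label{cor:manifolds}
Let $M$ and $N$ be closed connected oriented manifolds of dimension $n\ge3$. Then
\[
\sigma(M\#N)=\sigma(M)+\sigma(N)
\]
if and only if at least one of them is inessential.
\end{corollary}

\begin{corollary}\label{cor:triangle}
If $n\ge3$ and $a,b\in H_n(G;\Z)$ are nonzero, then
\[
\sigma(G,a+b)<\sigma(G,a)+\sigma(G,b).
\]
\end{corollary}

The constants $c(T)$ and $c(n,T)$ are obtained by compactness, and we have no explicit values for them.

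\section{Earlier work on subadditivity}

The systolic volume of a homology class and the systolic area of a group were introduced by M.~Gromov \cite{Gr83,Gr96}. For connected sums, subadditivity and the behavior of sums with many summands were studied by I.~Babenko and F.~Balacheff \cite{BB05,BB15}. They proved in particular that $\sigma(G,ka)=O(k/\log k)$. Babenko and S.~Sabourau \cite{BS} later showed that the order of growth is $k/(\log k)^n$ when $a$ has nonzero simplicial norm. These estimates show that additivity fails for suitable large multiples of a class. They do not decide it for a given pair of summands.

Babenko, Balacheff and G.~Bulteau \cite{BBB} introduced a discrete counterpart of $\sigma(G)$, the least number of triangles in a complex with fundamental group $G$. They observed that it is strictly subadditive on free products of non-free groups, because two minimal complexes can be glued along a triangle.

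\begin{remark}
The last step of our proof is the metric version of this gluing. The difficulty is that $\sigma(G)$ is an infimum over complexes of unbounded combinatorial complexity. Any two piecewise flat complexes contain isometric squares, but the size of the squares may tend to zero along minimizing sequences, and then nothing is gained in the limit.
\end{remark}

We use three further ideas from the literature. The first is the lower bound for the volume of balls in almost extremal spaces. For cycles it is due to Gromov \cite{Gr83}. For $2$--complexes we follow Rudyak and Sabourau \cite{RS08}, and K.~Katz, M.~Katz, Sabourau, S.~Shnider and S.~Weinberger \cite{KKSSW}. The latter paper picks an almost extremal complex of least first Betti number and replaces a ball by buffer cylinders; we use both devices in Section~\ref{sec:balls}, and a variant of the cylinders in Section~\ref{sec:cube}.

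The second is a rectifiability theorem of G.~C.~David and E.~Le~Donne \cite{DL}, which rests on work of D.~Bate \cite{Bate}. The third is the construction of volume non-increasing maps from John's ellipsoid, due to D.~Burago and S.~Ivanov \cite{BI}.

\section{Outline of the argument}

Normalize the systole to one. We first choose a minimizing sequence in which balls of radius $r$ have volume at least $cr^n$. A subsequence converges to a compact space of topological dimension $n$ and finite $n$--dimensional measure. Such a limit has a point at which it is infinitesimally a normed space.

Near that point, the members of the sequence contain balls of a fixed small radius $r$ which are metrically close to a normed ball, although their topology may be arbitrarily complicated. We cut out a region of this size and insert a Euclidean cube. The systole stays at least one, and the volume increases by a small fraction of $r^n$ at most. Finally, we do this for two sequences with the same $r$ and identify the central parts of the two cubes. This saves a definite fraction of $r^n$.

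We adopt the following conventions. We allow \emph{degenerate} metrics, that is, positive semi-definite ones. Adding a small multiple of a genuine metric to such a metric shortens no loop and changes the volume arbitrarily little, so degenerate metrics may be used to bound $\sigma$ from above. Every genuine metric is $(1+\eps)$--bi-Lipschitz to a piecewise flat metric on a subdivision. In estimating a systole it suffices to consider polygonal loops. We subdivide complexes without comment.

We also use two standard facts. If $\sys(X,\phi)\ge1$, then every loop in a ball of radius less than $\frac12$ is $\phi$--trivial, being a product of based loops of length less than one. If $B\subset X$ is a connected subcomplex, then $\pi_1(X/B)$ is the quotient of $\pi_1(X)$ by the normal closure of the image of $\pi_1(B)$.

\section{Balls in almost extremal complexes}\label{sec:balls}

\begin{definition}
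A sequence of piecewise flat $n$--complexes $X_j$ with homomorphisms $\phi_j\colon\pi_1(X_j)\to G_j$ is \emph{regular} if:
\begin{enumerate}
\item[(R1)] $\sys(X_j,\phi_j)\ge1$, and the volumes of the $X_j$ are bounded;
\item[(R2)] there are $c>0$ and $\delta_j\to0$ such that $\vol B(x,r)\ge cr^n$ for all $x\in X_j$ and $\delta_j\le r\le\frac14$;
\item[(R3)] the map $X_j\to K(G_j,1)$ does not factor, up to homotopy, through a complex of dimension less than $n$.
\end{enumerate}
\end{definition}

The next proposition supplies regular sequences in dimension two.

\begin{proposition}\label{prop:regular}
Let $G$ be a non-free group and $0<\eps<\frac14$. There is a piecewise flat $2$--complex $X$ such that $G$ is the free product of $\pi_1(X)$ with a free group, $\sys(X)=1$, $\area(X)<\sigma(G)+\eps$, and
\[
\area B(x,r)\ge\tfrac12(r-\eps)^2
\]
for all $x\in X$ and $\eps\le r<\frac12$.
\end{proposition}

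\begin{proof}
Write $G=H*F_p$, where $F_p$ is free of rank $p$ and $H$ has no infinite cyclic free factor. Consider the $2$--complexes of systole one and area less than $\sigma(G)+\eps$ whose fundamental group is $H*F_q$ for some $q\le p$. Choose one, $X$, with $q$ least.

Let $\sys(X,x)$ be the length of a shortest noncontractible loop based at $x$. By \cite[Lemma~4.2]{RS08}, any metric on a $2$--complex with non-free fundamental group can be replaced, without increasing $\area/\sys^2$, by a piecewise flat one for which $\sys(X,x)<(1+\eps)\sys(X)$ at every point. We may thus assume that $\sys(X,x)<1+\eps$ for all $x$.

Fix $x$ and a generic $r\in(\frac\eps2,\frac12)$. Let $B$ be the closed ball and $S$ the sphere of radius $r$ about $x$. They are subcomplexes of a refined triangulation, and $S$ is a finite graph \cite[\S2]{RS08}. Let $\ell$ be its length. A shortest noncontractible loop $\gamma$ based at $x$ consists of two minimizing arcs \cite[Lemma~3.3]{RS08}. It therefore crosses $S$ twice, and the part of $\gamma$ between the crossings lies in $X_0=\{d(x,\cdot)\ge r\}$.

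Suppose that the two crossings lie in the same component of $S$. Replacing $\gamma\cap B$, which has length $2r$, by a path in $S$ does not change the free homotopy class of $\gamma$. Hence $1\le(1+\eps)-2r+\ell$, that is,
\begin{equation}\label{eq:case1}
\ell\ge2r-\eps.
\end{equation}

Suppose now that they lie in distinct components $S_1$ and $S_2$. Attach to $X_0$, along each component $S_i$ of $S$, the product $S_i\times[0,\frac\ell2]$, and close it off by a cone of arbitrarily small area. Join the apexes to a new vertex by edges of length one. The resulting complex $Y$ is homotopy equivalent to $X/B$, so $\pi_1(Y)\cong\pi_1(X)$.

Since $S_1$ and $S_2$ are joined in $X_0$, deleting the edge to the apex over $S_1$ leaves a connected complex $Y'$, and $\pi_1(Y)=\pi_1(Y')*\Z$. By the uniqueness of the Grushko decomposition, $q\ge1$ and $\pi_1(Y')\cong H*F_{q-1}$.

A loop of length less than one in $Y'$ cannot traverse a new edge. Each of its excursions into a capped cylinder either stays in the product part, and projects to $S_i$, or has length at least $\ell$, and can be replaced by a path in $S_i$. Thus the loop is contractible or homotopic to a loop of length less than one in $X_0$. The latter is contractible in $X$, hence in $Y$, hence in $Y'$. So $\sys(Y')\ge1$, and the minimality of $q$ gives $\area(Y')\ge\sigma(G)+\eps>\area(X)$. Letting the area of the cones tend to zero, we obtain
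\begin{equation}\label{eq:case2}
\area(B)<\tfrac12\ell^2.
\end{equation}

Set $v(r)=\area B(x,r)$. By the coarea formula, $v$ is the integral of $\ell$. In view of \eqref{eq:case1} and \eqref{eq:case2}, for almost all $r\in(\frac\eps2,\frac12)$ we have $v'>0$ and $v'\ge\min\{2r-\eps,\sqrt{2v}\}$. In particular $v(\eps)>0$. On any subinterval of $(\eps,\frac12)$ where $\sqrt{2v}<r-\eps$, we get $(\sqrt{2v})'\ge1$. It follows that $\sqrt{2v}\ge r-\eps$ throughout.
\end{proof}

Let $G_j$ be non-free groups of bounded systolic area, and let $\eps_j\to0$. The complexes provided by the proposition, with the identity homomorphisms, form a regular sequence with $c=\frac18$ and $\delta_j=2\eps_j$. Condition (R3) holds because a group whose identity map factors through a free group is free.

\section{Finding an almost normed ball}

We write $|\cdot|$ for the Euclidean norm on $\R^n$. For a map $F$ to $\R^n$, we write $|dF|$ for the Hilbert--Schmidt norm of its differential and $\Jac F$ for the absolute value of its Jacobian.

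\begin{proposition}\label{prop:normed}
Let $(X_j,\phi_j)$ be a regular sequence. After passing to a subsequence, there are a constant $A$ and a norm $\|\cdot\|$ on $\R^n$, with $\|v\|\le|v|\le\sqrt n\,\|v\|$, such that the following holds.

For every $\eta>0$, every $r\le r(\eta)$ and every $j\ge j(\eta,r)$, there are a point $x\in X_j$ and a piecewise linear map $F\colon X_j\to\R^n$ with $F(x)=0$ such that, $U$ being the closed ball of radius $3\sqrt n\,r$ about $x$,
\begin{gather}
\bigl|\,\|F(y)-F(y')\|-d(y,y')\,\bigr|\le\eta r\quad\text{for all }y,y'\in U,\label{eq:F1}\\
\int_E\Jac F\le\vol(E)+\eta r^n\quad\text{for all Borel sets }E\subset X_j,\label{eq:F2}\\
\int_U\bigl(1+|dF|^2\bigr)^{n/2}\le Ar^n.\label{eq:F3}
\end{gather}
\end{proposition}

By (R1) and (R2), the number of disjoint $r$--balls in $X_j$ is at most $Cr^{-n}$ for $\delta_j\le r\le\frac14$. As the $X_j$ are connected length spaces, Gromov's compactness theorem applies. After passing to a subsequence, the $X_j$ embed isometrically in one compact metric space, where they converge in the Hausdorff sense to a compact set $Z$, and their volume measures converge weakly to a finite measure $\mu$ on $Z$. We have
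\begin{equation}\label{eq:lower}
\mu(B(z,r))\ge cr^n\qquad\text{for all }z\in Z\text{ and }0<r\le\tfrac14.
\end{equation}
Consequently the Hausdorff measure $\HH^n(Z)$ is finite.

\begin{lemma}\label{lem:dim}
The space $Z$ has topological dimension $n$.
\end{lemma}

\begin{proof}
The dimension is at most $n$ since $\HH^n(Z)<\infty$. Suppose it is smaller. Then $Z$ has a finite closed cover of multiplicity at most $n$ by sets of diameter less than $\frac1{20}$. Small neighborhoods of these sets give, for large $j$, an open cover of $X_j$ of multiplicity at most $n$ by sets of diameter less than $\frac1{10}$. Its nerve $\mathcal N$ has dimension less than $n$.

Send each vertex of $\mathcal N$ to a point of the corresponding set, and each edge to a minimizing path in $X_j$. The boundary of a triangle goes to a loop of length less than $\frac35$, which is $\phi_j$--trivial. Hence the map from the $1$--skeleton of $\mathcal N$ to $K(G_j,1)$ extends to $\mathcal N$.

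Cut a loop of $X_j$ into arcs of length less than $\frac1{10}$, each lying in a set of the cover. The loop then differs from the broken geodesic through the chosen points by loops of length less than one. Therefore the composite $X_j\to\mathcal N\to K(G_j,1)$ induces $\phi_j$ up to conjugation. This contradicts (R3).
\end{proof}

\begin{lemma}\label{lem:tangent}
There are a point $z\in Z$ and a norm $\|\cdot\|$ on $\R^n$ such that, as $r\to0$, we have $\mu(B(z,r))=O(r^n)$, and $B(z,r)$ admits a map to $(\R^n,\|\cdot\|)$ which changes distances by $o(r)$.
\end{lemma}

\begin{proof}
The density theorems for finite measures on metric spaces \cite[2.10.19]{Fe} give the following two facts.
\begin{enumerate}
\item[(a)] For $\HH^n$--almost every $z$, we have $\mu(B(z,r))=O(r^n)$.
\item[(b)] For a Borel set $E$ and $\HH^n$--almost every $z\in E$, we have $\mu(B(z,r)\setminus E)=o(r^n)$.
\end{enumerate}
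Let $E_k$ be the closed set of points $z$ such that $\mu(B(z,r))\le kr^n$ for all $r\le\frac1k$, the balls being open. By (a), these sets cover $\HH^n$--almost all of $Z$. On subsets of $E_k$ we have $\mu\le C_nk\,\HH^n$. By (b) and \eqref{eq:lower}, almost every $z\in E_k$ satisfies $\mu(B(z,r)\cap E_k)\ge\frac c2r^n$ for small $r$. Thus
\begin{equation}\label{eq:density}
\liminf_{r\to0}r^{-n}\HH^n(B(z,r))>0\qquad\text{for $\HH^n$--almost every }z\in Z.
\end{equation}

By \cite[Theorem~1.1]{DL}, a compact metric space of topological dimension $n$ and finite $\HH^n$--measure which satisfies \eqref{eq:density} contains an $n$--rectifiable set of positive measure. By \cite[Lemma~4]{Ki}, the space $Z$ then contains a bi-Lipschitz image $E=f(K)$ of a compact set $K\subset\R^n$ of positive measure.

Extend $f$ to a Lipschitz map from $\R^n$ to $\ell^\infty\supset Z$. According to Kirchheim's differentiation theorem \cite[Theorem~2]{Ki}, for almost every $u$ there is a seminorm $\|\cdot\|$ such that
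\begin{equation}\label{eq:md}
d(f(v),f(w))=\|v-w\|+o(|v-u|+|w-u|).
\end{equation}
Choose a density point $u$ of $K$ at which this holds and such that $z=f(u)$ satisfies (a), and (b) for the set $E$. The seminorm is a norm, because $f$ is bi-Lipschitz on $K$ and $u$ is a density point.

If a point of $B(z,r)$ is at distance at least $tr$ from $E$, with $t\le1$, then \eqref{eq:lower} gives $\mu(B(z,2r)\setminus E)\ge ct^nr^n$. By (b), all points of $B(z,r)$ are therefore within $o(r)$ of $E$. Send each of them to the preimage under $f$ of a nearest point of $E$. These preimages are within $O(r)$ of $u$, and \eqref{eq:md} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normed}]
Choose linear coordinates in which the largest ellipsoid contained in the unit ball of $\|\cdot\|$ is the Euclidean unit ball. By John's theorem \cite{Jo}, we have $\|v\|\le|v|\le\sqrt n\,\|v\|$, and there are finitely many Euclidean unit vectors $u_i$ and weights $c_i>0$ such that
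\begin{equation}\label{eq:john}
|\langle u_i,v\rangle|\le\|v\|,\qquad\sum_ic_i\langle u_i,v\rangle u_i=v,\qquad\sum_ic_i=n.
\end{equation}

Put $\eta'=\eta/(2n+2)$, and take $x\in X_j$ converging to the point $z$ of Lemma~\ref{lem:tangent}. For $r$ small, and then $j$ large, there is a map $\Phi\colon U\to(\R^n,\|\cdot\|)$ which changes distances by at most $\eta'r$. Moreover $\vol(U)\le A_0r^n$, where $A_0$ does not depend on $\eta$, $r$ or $j$. Define
\[
f_i(y)=\inf_{w\in U}\bigl(\langle u_i,\Phi(w)\rangle+d(y,w)\bigr),\qquad F_0=\sum_ic_if_iu_i.
\]
Each $f_i$ is $1$--Lipschitz on $X_j$, and differs from $\langle u_i,\Phi\rangle$ by at most $\eta'r$ on $U$. Hence $|F_0-\Phi|\le n\eta'r$ on $U$, and $F_0$ changes distances in $U$ by at most $(2n+1)\eta'r<\eta r$.

By \eqref{eq:john} and the Cauchy--Schwarz inequality, $|\sum c_it_iu_i|^2\le\sum c_it_i^2$ for all real $t_i$. Therefore, almost everywhere on the $n$--simplices,
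\[
|dF_0|^2\le\sum_ic_i|df_i|^2\le n.
\]
The inequality between the arithmetic and geometric means gives $\Jac F_0\le1$.

Now interpolate $F_0$ linearly on finer and finer subdivisions of $X_j$ whose simplices have finitely many shapes, such as the edgewise subdivisions \cite{EG}. The interpolants converge uniformly. Their differentials are uniformly bounded, and converge to $dF_0$ at almost every point, by Rademacher's theorem. By dominated convergence, a sufficiently fine interpolant $F$ satisfies \eqref{eq:F1}--\eqref{eq:F3} with $A=(n+1)^{n/2}A_0+1$. A translation ensures that $F(x)=0$.
\end{proof}

\section{Inserting a cube}\label{sec:cube}

We keep the notation of Proposition~\ref{prop:normed}, and write $(X,\phi)$ for $(X_j,\phi_j)$. Assume that
\[
\eta<\frac1{2\sqrt n},\qquad r<\frac1{12\sqrt n},\qquad\delta_j\le\frac r{2\sqrt n},
\]
and set
\begin{equation}\label{eq:constants}
\tau=2\sqrt{n\eta}\;r,\qquad\theta=12A\sqrt{n\eta},\qquad c_0=c\,(2\sqrt n)^{-n}.
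\end{equation}

The function $h=\max_k|F_k|$ is linear on the simplices of a subdivision, and $|dh|\le|dF|$. By the coarea formula and \eqref{eq:F3}, we can choose $\rho\in(r,2r)$, different from the values of $h$ at the vertices, such that
\begin{equation}\label{eq:slice}
\int_{U\cap\{h=\rho\}}\bigl(1+|dF|^2\bigr)^{(n-1)/2}\le2Ar^{n-1}.
\end{equation}
Let $P=[-\rho,\rho]^n$, and let $B$ be the component of $F^{-1}(P)$ containing $x$. Put
\[
S=B\cap F^{-1}(\partial P),\qquad X_0=(X\setminus B)\cup S.
\]
We triangulate so that these sets are subcomplexes and $F\colon B\to P$ is simplicial. Note that $X=X_0\cup B$, $X_0\cap B=S$ and $\dim S\le n-1$.

By \eqref{eq:F1}, a point of $B\cap U$ is at distance at most $2\sqrt n\,r+\eta r<3\sqrt n\,r$ from $x$. Since $B$ is connected, $B\subset U$. Thus all loops in $B$ are $\phi$--trivial, and $\phi$ descends to $\pi_1(X/B)$. In particular $B\ne X$, by (R3), and $S$ is nonempty.

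On the other hand, \eqref{eq:F1} gives $|F|\le\frac r2+\sqrt n\,\eta r<r$ on the ball of radius $r/(2\sqrt n)$ about $x$. This ball is therefore contained in $B$, and (R2) yields
\begin{equation}\label{eq:B}
\vol(B)\ge c_0r^n.
\end{equation}

We will replace $B$ either by $P$ or by a graph. The following definition covers both cases.

\begin{definition}\label{def:XC}
Let $C$ be a complex of dimension at most $n$, and let $f\colon S\to C$ and $p\colon C\to P$ be simplicial maps with $p\circ f=F|_S$. Let $\Cyl(f)\supset C$ be the simplicial mapping cylinder of $f$. Put
\[
W=\bigl(S\times[0,3\tau]\bigr)\cup\Cyl(f),\qquad X_C=X_0\cup W,
\]
where $S\times\{3\tau\}$ is the source end of $\Cyl(f)$, and $S\times\{0\}$ is glued to $S\subset X_0$.

Define $\bar F\colon W\to P$ by $\bar F(y,t)=F(y)$ on the product, and as the retraction to $C$ followed by $p$ on $\Cyl(f)$. Let $g_E$ be the Euclidean metric and $g_S$ the metric induced on $S$ by $X$. We give $X_0$ its original metric, $\Cyl(f)$ the metric $\bar F^*g_E$, and $S\times[0,3\tau]$ the metric
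\[
\alpha(t)\,g_S+\beta(t)\,\bar F^*g_E+dt^2,
\]
where $\alpha(t)=\min\{1,3-t/\tau\}$ and $\beta(t)=\min\{1,t/\tau\}$.
\end{definition}

These metrics agree where the pieces meet. The simplices of $\Cyl(f)$ outside $C$ are sent to $\partial P$ and have zero $n$--volume. Hence \eqref{eq:slice} gives
\begin{equation}\label{eq:collar}
\vol(W\setminus C)\le3\tau\cdot2Ar^{n-1}=\theta r^n.
\end{equation}
Since $X_C/W=X/B$, the homomorphism $\phi$ determines a homomorphism $\phi_C$ on $\pi_1(X_C)$.

\begin{lemma}\label{lem:sys}
We have $\sys(X_C,\phi_C)\ge1$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a $\phi_C$--nontrivial loop. It is not contained in $W$. Extend the coordinate $t$ to $W$ by setting $t=3\tau$ on $\Cyl(f)$. Call a maximal subarc of $\gamma$ in $\{t>\tau\}$ \emph{deep} if it enters $\{t>2\tau\}$.

A deep arc has endpoints $(y,\tau)$ and $(y',\tau)$ with $y,y'\in S$. Put $D=|F(y)-F(y')|\le4\sqrt n\,r$. On $\{t\ge\tau\}$ the metric is at least $\bar F^*g_E+dt^2$, and along the arc the total variation of $t$ is at least $2\tau$. The length of the arc is therefore at least
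\[
\sqrt{D^2+4\tau^2}=\sqrt{D^2+16n\eta r^2}\ge D+\eta r\ge d(y,y').
\]
The last inequality follows from \eqref{eq:F1} and $\|\cdot\|\le|\cdot|$.

The rest of $\gamma$ lies in $X_0\cup(S\times[0,2\tau])$. There $\alpha=1$, so the projection to $X_0$ does not increase length. Project this part, and replace each deep arc by a minimizing path of $X$ from $y$ to $y'$. We obtain a loop $\gamma'$ in $X$ which is no longer than $\gamma$.

Each of these minimizing paths, closed up by a path in $B$, lies in the ball of radius $6\sqrt n\,r<\frac12$ about $x$. Its image in $X/B$ is thus a $\phi$--trivial loop. Apart from these loops, $\gamma$ and $\gamma'$ have the same image in $X/B$. So $\gamma'$ is $\phi$--nontrivial and has length at least one.
\end{proof}

We write $X_P$ for the complex obtained with $C=P$ and $p$ the identity. In this case $W$ is contractible, so $X_P\to X/B$ is a homotopy equivalence. The complex $X_P$ contains the Euclidean cube
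\begin{equation}\label{eq:Q}
Q=[-s,s]^n,\qquad s=\frac r{1+\sqrt n},
\end{equation}
of volume $\kappa r^n$, where $\kappa=\bigl(2/(1+\sqrt n)\bigr)^n$.

\begin{lemma}\label{lem:glue}
Let $(Y_1,\psi_1)$ and $(Y_2,\psi_2)$ be two complexes of the form $(X_P,\phi_P)$, constructed with the same $n$ and $r$. Glue them by any isometry between their cubes $Q$. The resulting complex $Y$ has fundamental group $\pi_1(Y_1)*\pi_1(Y_2)$, and
\[
\sys(Y,\psi_1*\psi_2)\ge1.
\]
\end{lemma}

\begin{proof}
The first assertion is van Kampen's theorem. For the second, note that a path in $Y_i$ joining two points $y,y'\in Q$ has length at least $|y-y'|$. This is clear if the path stays in $P$. Otherwise it reaches $\partial P$, and its length is at least $2(r-s)=2\sqrt n\,s$, which is the diameter of $Q$.

Let $\gamma$ be a $(\psi_1*\psi_2)$--nontrivial loop. If it lies in one $Y_i$, we apply Lemma~\ref{lem:sys}. If not, cut it into arcs with endpoints in $Q$, each lying in $Y_1$ or in $Y_2$, and close up each arc by a segment of $Q$. One of the resulting loops is nontrivial under the corresponding $\psi_i$. Let $y,y'$ be the endpoints of that arc. By Lemma~\ref{lem:sys}, the arc has length at least $1-|y-y'|$. The other arcs form a chain from $y'$ to $y$, so their total length is at least $|y-y'|$.
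\end{proof}

\section{Proof of the inequality for free products}\label{sec:groups}

In this section $n=2$. We first check that inserting the square costs almost no area. This is where almost extremality is used for the second time.

\begin{proposition}\label{prop:cost}
In the setting of Section~\ref{sec:cube}, suppose that $\phi$ is the identity, that $G$ is the free product of $\pi_1(X)$ with a free group, and that $\area(X)\le\sigma(G)+\eps$. If $\eps+\theta r^2<c_0r^2$, then $\pi_1(X_P)\cong\pi_1(X)$, $\sys(X_P)\ge1$, and
\[
\area(X_P)\le\sigma(G)+\eps+(\theta+\eta)r^2.
\]
\end{proposition}

\begin{proof}
Since $\pi_1(B)\to\pi_1(X)$ is trivial, $\phi_P$ is an isomorphism onto $\pi_1(X)$. Lemma~\ref{lem:sys} gives $\sys(X_P)\ge1$.

We claim that $F(B)=P$. If not, the closed set $F(B)$ misses an interior point of $P$. Radial projection from that point gives a map $R\colon B\to\partial P$ which agrees with $F$ on $S$. Lift $R$ to the cover of the circle $\partial P$ corresponding to the subgroup $R_*\pi_1(B)$. Let $C$ be this cover if it is compact, and otherwise a segment of it containing the image of the lift. The lift $\tilde R\colon B\to C$ is surjective on fundamental groups. Form $X_C$ using $f=\tilde R|_S$ and the covering projection $p$.

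The inclusion $S\to W$ is homotopic to $f$. It therefore extends to a map $B\to W$ homotopic to $\tilde R$, and $X_C$ is the pushout of $X\leftarrow B\to W$. The group $\pi_1(B)$ maps trivially to $\pi_1(X)$ and onto $\pi_1(W)$. By van Kampen's theorem, $X\to X_C$ induces an isomorphism of fundamental groups. Its composite with $X_C\to X/B$ is the quotient map, so $\phi_C$ is an isomorphism too. Thus $\sys(X_C)\ge1$, by Lemma~\ref{lem:sys}.

Attaching circles of length one to $X_C$ produces a complex with fundamental group $G$. Since $C$ has zero area, \eqref{eq:B} and \eqref{eq:collar} give
\[
\sigma(G)\le\area(X_C)\le\sigma(G)+\eps-c_0r^2+\theta r^2<\sigma(G).
\]
This contradiction proves the claim.

By the area formula and \eqref{eq:F2}, we now have $\area(P)\le\area(B)+\eta r^2$. Together with \eqref{eq:collar}, this is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
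Suppose that no $c(T)$ exists. Then there are non-free groups $G_1^j,G_2^j$ of systolic area at most $T$ such that
\[
\Delta_j=\sigma(G_1^j)+\sigma(G_2^j)-\sigma(G_1^j*G_2^j)\longrightarrow0.
\]
Apply Proposition~\ref{prop:regular} to these groups with $\eps_j\to0$. We obtain two regular sequences, and we pass to a common subsequence along which Proposition~\ref{prop:normed} holds for both. We may use the same constants $c$ and $A$ for the two sequences.

We choose the parameters in the following order. First, fix $\eta<1/(2\sqrt n)$ so small that
\begin{equation}\label{eq:choice}
\theta+\eta\le\min\{c_0/2,\;\kappa/4\}.
\end{equation}
This is possible because $A$, $c_0$ and $\kappa$ do not depend on $\eta$. Next, fix $r<1/(12\sqrt n)$ small enough for both sequences. Finally, let $j$ be large, so that Section~\ref{sec:cube} applies and $\eps_j<c_0r^n/2$.

Proposition~\ref{prop:cost} gives two complexes containing the square $Q$. Glue them as in Lemma~\ref{lem:glue}, and attach circles of length one to restore the missing free factors. The result has fundamental group $G_1^j*G_2^j$ and systole at least one. Hence
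\[
\sigma(G_1^j*G_2^j)\le\sigma(G_1^j)+\sigma(G_2^j)+2\eps_j+2(\theta+\eta)r^2-\kappa r^2.
\]
By \eqref{eq:choice}, we get $\Delta_j\ge\frac\kappa2r^2-2\eps_j$. Since $r$ is fixed, this contradicts $\Delta_j\to0$.
\end{proof}

\section{Homology classes and connected sums}

Now let $n\ge3$. The role of Proposition~\ref{prop:regular} is played by Gromov's regularization theorem \cite[6.4.A]{Gr83}, a complete proof of which is given in \cite{Bul}.

\begin{theorem}[Gromov]\label{thm:gromov}
There is $A_n>0$ such that, for every $0<\eps<\frac12$, every nonzero class $a\in H_n(G;\Z)$ is represented by a geometric cycle $(X,\phi)$ with $\sys(X,\phi)=1$, $\vol(X)\le\sigma(G,a)+\eps$, and $\vol B(x,r)\ge A_nr^n$ for all $x\in X$ and $\eps\le r\le\frac12$.
\end{theorem}

After piecewise flat approximation and rescaling, any sequence of nonzero classes $a_j$ of bounded systolic volume is therefore represented by a regular sequence with $\vol(X_j)\le\sigma(G_j,a_j)+\eps_j$ and $\eps_j\to0$. Condition (R3) holds because $a_j\ne0$.

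The \emph{mass} of an integral simplicial $n$--chain $\sum k_i\Delta_i$ is $\sum|k_i|\vol(\Delta_i)$. We will use the following standard way of estimating the systolic volume.

\begin{lemma}\label{lem:mass}
Let $Y$ be an $n$--complex with $\sys(Y,\psi)\ge1$, where $\psi\colon\pi_1(Y)\to G$. If an integral simplicial $n$--cycle $z\ne0$ of $Y$ maps to $a\in H_n(G;\Z)$, then $\sigma(G,a)\le\mass(z)$.
\end{lemma}

\begin{proof}
Take $|k_i|$ suitably oriented copies of each $\Delta_i$, and glue their $(n-1)$--faces in cancelling pairs. This gives finitely many oriented pseudomanifolds mapping to $Y$. Modify the map inside one simplex of each of them so that it is constant on a small ball and is a piecewise linear homeomorphism from the complement of the ball onto the punctured simplex. Form their connected sum along these balls, sending the connecting tubes to paths in $Y$. With the pulled back metric, the resulting cycle has volume $\mass(z)$ and relative systole at least one.
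\end{proof}

\begin{proposition}\label{prop:cyclecost}
In the setting of Section~\ref{sec:cube}, suppose that $(X,\phi)$ is a geometric cycle representing $a\ne0$, with $\vol(X)\le\sigma(G,a)+\eps$. If $\eps+\theta r^n<c_0r^n$, then $X_P$ carries an integral cycle $z'$ which represents $a$, has constant nonzero multiplicity on $P$, and satisfies
\[
\mass(z')\le\sigma(G,a)+\eps+(\theta+\eta)r^n.
\]
\end{proposition}

\begin{proof}
Write the fundamental cycle of $X$ as $z_0+z_B$, with $z_0$ in $X_0$ and $z_B$ in $B$. The chain $\partial z_B$ lies in $S$ and has coefficients $0$ or $\pm1$. The chain $F_\#z_B$ lies in $P$ and has boundary in $\partial P$. It is thus equal to $k[P]$ for some integer $k$. By \eqref{eq:F2},
\begin{equation}\label{eq:degree}
|k|\vol(P)\le\int_B\Jac F\le\vol(B)+\eta r^n.
\end{equation}

Let $w$ be the chain swept out by $\partial z_B$ in $S\times[0,3\tau]$ and in the mapping cylinder, oriented so that $\partial w=\partial z_B-F_\#\partial z_B$. It contains no $n$--simplex of $P$, and $\mass(w)\le\theta r^n$ by \eqref{eq:collar}. The chain
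\[
z'=z_0+w+k[P]
\]
is a cycle. It has the same image in $H_n(X/B;\Z)$ as $[X]$, so it represents $a$. Moreover,
\begin{equation}\label{eq:mass}
\mass(z')\le\vol(X)-\vol(B)+\theta r^n+|k|\vol(P).
\end{equation}

If $k=0$, then \eqref{eq:B} and \eqref{eq:mass} give $\mass(z')<\sigma(G,a)$. This contradicts Lemmas~\ref{lem:sys} and~\ref{lem:mass}. So $k\ne0$, and the bound on the mass follows from \eqref{eq:degree} and \eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Suppose that no $c(n,T)$ exists. Then there are nonzero classes $a_i^j\in H_n(G_i^j;\Z)$, of systolic volume at most $T$, such that
\[
\Delta_j=\sigma(G_1^j,a_1^j)+\sigma(G_2^j,a_2^j)-\sigma(G_1^j*G_2^j,a_1^j\oplus a_2^j)<\tfrac1j.
\]
Represent them by two regular sequences, using Theorem~\ref{thm:gromov}. Choose a subsequence, then $\eta$ satisfying \eqref{eq:choice}, then $r$, and then a large $j$, as in Section~\ref{sec:groups}.

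Proposition~\ref{prop:cyclecost} gives cycles $z_1',z_2'$ with nonzero multiplicities $k_1,k_2$ on $Q$. Glue the two complexes along $Q$, by the identity or by a reflection, so that these multiplicities have opposite signs. The cycle $z_1'+z_2'$ represents $a_1^j\oplus a_2^j$. Its multiplicity on $Q$ has absolute value at most $|k_1|+|k_2|-2$. Therefore
\[
\mass(z_1'+z_2')\le\mass(z_1')+\mass(z_2')-2\kappa r^n.
\]
Lemmas~\ref{lem:glue} and~\ref{lem:mass} now give
\[
\Delta_j\ge2\kappa r^n-2(\theta+\eta)r^n-2\eps_j\ge\kappa r^n-2\eps_j,
\]
which is impossible for large $j$.
\end{proof}

For the corollaries, observe that a homomorphism $\chi\colon G\to G'$ satisfies
\begin{equation}\label{eq:functorial}
\sigma(G',\chi_*a)\le\sigma(G,a),
\end{equation}
since composing with $\chi$ cannot decrease a relative systole.

\begin{proof}[Proof of Corollary~\ref{cor:triangle}]
Apply Theorem~\ref{thm:classes} to $a$ and $b$, and then \eqref{eq:functorial} to the folding map $G*G\to G$.
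\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:manifolds}]
For a closed oriented manifold $M$ of dimension at least three, let $a_M$ be the image of $[M]$ in $H_n(\pi_1(M);\Z)$. By the work of Babenko and Brunnbauer \cite{Bab06,Bru}, we have $\sigma(M)=\sigma(\pi_1(M),a_M)$; see \cite[Theorem~I]{BB15}. This number is zero when $a_M=0$ \cite{Bab93}.

Now $\pi_1(M\#N)=\pi_1(M)*\pi_1(N)$ and $a_{M\#N}=a_M\oplus a_N$. If both manifolds are essential, Theorem~\ref{thm:classes} gives $\sigma(M\#N)<\sigma(M)+\sigma(N)$. If $a_N=0$, apply \eqref{eq:functorial} to the inclusion of $\pi_1(M)$ in the free product and to the retraction onto it. This gives $\sigma(M\#N)=\sigma(M)=\sigma(M)+\sigma(N)$.
\end{proof}

\end{document}
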